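\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,combelow}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Branching of minimizers in higher order two-well problems]{On the Branching of Minimizers and Sharp Energy Asymptotics for Higher Order Two-Well Problems}
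\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of singularly perturbed compatible two-well problems for homogeneous linear differential operators of constant rank over $\mathbb C$. For all such operators of first order, and for operators of any order with a single non-degenerate lamination direction of vanishing order $L$, we prove that every minimizer branches. At distance $\rho$ from a boundary which is transversal to the twins, these have width $\eps^{\frac{1}{2L+1}}\rho^{\frac{2L}{2L+1}}$, on average over small patches and down to $\rho\sim\eps$. This holds in every dimension, for every volume fraction and in Lipschitz domains. For convex domains and one dominant lamination direction we further show that $\eps^{-\frac{2L}{2L+1}}\min E_\eps$ converges, and we identify the limit as an integral over the cross-sections of the domain. Both results rest on a replacement construction which attaches a prescribed microstructure to an arbitrary two-phase configuration of finite perimeter.
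\end{abstract}

\maketitle

\section{Introduction}

This article passes from scaling laws to \emph{minimizers} in the two-well problem for higher order differential operators. For these operators, the available results bound the minimal energy up to constants, with an exponent given by the vanishing order of the symbol. We show that the vanishing order also dictates the length scales of every minimizer, and that the leading Taylor coefficients of the symbol determine the exact prefactor of the energy.

\subsection{The Kohn--M\"uller problem}
For the scalar model of twin branching due to Kohn and M\"uller \cite{KM92,KM94} and for its micromagnetic analogue, three kinds of results are known. Firstly, the minimal energy scales like $\eps^{2/3}$. Secondly, minimizers distribute their energy in the same way as the branched competitors: local energy bounds show that at distance $\rho$ from the boundary the twins have width $\eps^{1/3}\rho^{2/3}$ \cite{KM94,C00,V09,CDKZ21,RR25}. Thirdly, the energy has a sharp prefactor \cite{OV10}. The last two statements do not follow from the first one. A thin boundary layer carries only a small part of the energy, so the scaling law does not control the pattern in it.

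\subsection{The compatible two-well problem for linear differential operators}
Let $d\ge2$ and let $\A=\A(D)=\sum_{|\alpha|=m}A_\alpha\p^\alpha$ act on maps $\R^d\to\R^n$, with symbol $\AA(\xi)=\sum A_\alpha\xi^\alpha$. For wells $A,B\in\R^n$ and $\lambda\in(0,1)$ we set $M:=A-B$ and $F_\lambda:=\lambda A+(1-\lambda)B$. On a bounded Lipschitz domain $\Omega$ we minimize
\begin{equation}\label{eq:E}
E_\eps(u,\chi):=\int_\Omega|u-\chi|^2dx+\eps|\nabla\chi|(\Omega)
\end{equation}
among $\chi\in BV(\Omega;\{A,B\})$ and $u\in L^2_{loc}(\R^d;\R^n)$ with $\A u=0$ in $\R^d$ and $u=F_\lambda$ outside $\Omega$. Minimizers exist by the direct method. We extend $\chi$ by $F_\lambda$.

Rai\cb{t}\u a, R\"uland, Tissot and Tribuzio \cite{RRTT23} proved that if $\AA(\xi)M$ vanishes on a finite union of subspaces, with maximal vanishing order $L$, then
\[
\min E_\eps\ge c\,\eps^\beta,\qquad \beta:=\frac{2L}{2L+1}.
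\]
They matched this bound for symmetrized derivatives on the square with $\lambda=\frac12$. The exponent $\frac45$ had been found by Chan and Conti \cite{CC15}. These results leave two questions open.
\begin{itemize}
\item[(Q1)] Do minimizers branch, and does $L$ determine their length scales?
\item[(Q2)] Does $\eps^{-\beta}\min E_\eps$ converge, and how does the limit depend on $\A$ and $\Omega$?
\end{itemize}

\subsection{Outline of the main results}
We answer both questions under algebraic conditions on the symbol. In suitable orthonormal coordinates, we write $\xi=(\xi_1,\xi')$ and, for a given $1\le s<d$, $\xi'':=(\xi_{s+1},\dots,\xi_d)$ and $V:=\{\xi''=0\}$.
\begin{itemize}
\item[(H1)] The rank of $\AA(\xi)$ is constant on $\mathbb C^d\setminus\{0\}$.
\item[(H2)] The components of $\AA(\xi)M$ lie in the ideal generated by the monomials $(\xi'')^\gamma$, $|\gamma|=L$. Conversely, for large $|\alpha|$ all $\xi^\alpha(\xi'')^\gamma$ with $|\gamma|=L$ lie in the ideal generated by these components. Moreover, $s=1$ or $L=1$.
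\item[(H3)] We have $s=1$, and there is a finite union $W\not\ni e_1$ of subspaces such that
\[
c\,|\xi'|^L\dist(\xi,W)^{L-1}\le|\AA(\xi)M|\le C|\xi'|^L\quad\text{on }\mathbb S^{d-1}.
\]
\end{itemize}
Under (H2), $V$ is the set of lamination directions. Condition (H3) allows further directions of lower vanishing order. It follows from (H2), with $W=\{0\}$, if $s=1$.

\begin{example}\label{ex}
(a) If $m=1$, then (H2) holds with $L=1$ for \emph{every} pair of wells which is compatible but not supercompatible in the sense of \cite{RRT23}. Indeed, $\xi\mapsto\AA(\xi)M$ is then a linear map with kernel $V\ne\{0\},\R^d$. The curl and the divergence satisfy (H1).

(b) Let $\A$ be the Saint-Venant operator on symmetric $m$-tensors, the model operator of \cite{RRTT23}. By the formula for its symbol in \cite[Section 2.2]{RRTT23}, $\ker\AA(\xi)$ consists of the tensors which vanish on the hyperplane $\{\zeta\in\mathbb C^d:\zeta\cdot\xi=0\}$, so (H1) holds. For $M=e_1^{\odot m}$ the non-zero components of $\AA(\xi)M$ are multiples of the monomials $(\xi')^\gamma$, $|\gamma|=m$, and all of these occur. Hence (H2) holds with $s=1$ and $L=m$. The case $m=2$ is the $\eps^{4/5}$ regime of linearized elasticity.

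(c) For the same operator and $M=e_1^{\odot l_1}\odot\dots\odot e_d^{\odot l_d}$, the norm $|\AA(\xi)M|$ is comparable to $\prod_j|e_j\wedge\xi|^{l_j}$ by \cite[Lemma 2.2]{RRTT23}. Thus (H3) holds with $L=l_1$ if $l_1>l_j$ for all $j\ge2$.
\end{example}

\subsection{The branching law for minimizers}
Let $d_\Omega:=\dist(\cdot,\p\Omega)$, and let $J_a=a^{-d}J(\cdot/a)$ be a standard mollifier supported in $B_a$. We call $x_0\in\p\Omega$ \emph{transversal} if near $x_0$ the set $\Omega$ is the epigraph of a Lipschitz function in some direction from $V^\perp$. For a $C^1$ boundary this means that the normal is not a lamination direction, so that the twins run into the boundary.

\begin{thm}[Branching law]\label{thm:1}
Assume (H1) and (H2), and let $x_0\in\p\Omega$ be transversal. Then there are $r_0,C>0$ with the following property. Let $(u,\chi)$ be any minimizer of $E_\eps$, let $x\in\p\Omega\cap B_{r_0}(x_0)$, $0<r\le r_0$ and $C\eps\le\rho\le r^{2d-1}$, and set
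\[
\Omega_\rho:=\Omega\cap B_r(x)\cap\{d_\Omega<\rho\},\qquad S_\rho:=\Omega_\rho\cap\{d_\Omega>\tfrac\rho2\},\qquad \ell_\rho:=\eps^{\frac1{2L+1}}\rho^{\frac{2L}{2L+1}}.
\]
\begin{itemize}
\item[(i)] \underline{Energy.} Each of the quantities $\int_{\Omega_\rho}|u-\chi|^2$, $\eps|\nabla\chi|(\Omega_\rho)$ and $\eps|\nabla\chi|(S_\rho)$ lies between $C^{-1}\eps^\beta\rho^{1-\beta}r^{d-1}$ and $C\eps^\beta\rho^{1-\beta}r^{d-1}$.
\item[(ii)] \underline{Twin width.} For $0<a\le\rho$,
\[
\fint_{S_\rho}|J_a*\chi-\chi|^2\le C\frac a{\ell_\rho},\qquad \fint_{S_\rho}|J_a*\chi-F_\lambda|^2\le C\Big(\frac{\ell_\rho}a\Big)^{2L}.
\]
\item[(iii)] \underline{Twin length.} For $h\in V^\perp$ with $|h|\le\rho$ we have $\fint_{S_\rho}|\chi(\cdot+h)-\chi|^2\le C(|h|/\rho)^\beta$.
\end{itemize}
\end{thm}

Thus, at distance $\rho$ from the boundary, a minimizer looks like a pure phase on scales below $\ell_\rho$ and like the mixture $F_\lambda$ on scales above $\ell_\rho$. In the directions $V^\perp$ it stays coherent over lengths of order $\rho$.

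\subsection{Sharp asymptotics of the energy}
Assume (H1) and (H3), and let $\Pi(\xi)$ be the orthogonal projection onto $(\ker\AA(\xi))^\perp$. By (H1), it is smooth on the sphere, where $|\Pi(\xi)M|$ is comparable to $|\AA(\xi)M|$. Hence
\begin{equation}\label{eq:H}
\Pi(1,\xi')M=\mathbb H(\xi')+O(|\xi'|^{L+1})
\end{equation}
with an $L$-homogeneous polynomial $\mathbb H$ such that $|\mathbb H(\xi')|\ge c|\xi'|^L$. Let $\mathcal H$ be the operator with symbol $\mathbb H$. For an open interval $I$ and a bounded, convex, open set $\omega\subset\R^{d-1}$ we define a higher order Kohn--M\"uller functional by
\[
\F_\omega(\phi;I):=\int_{I\times\omega}|\mathcal H\phi|^2dx+|M|\,|\p_1^{L+1}\phi|(I\times\omega)
\]
if $\phi\in L^2(I;H^L_0(\omega))$ and $\p_1^L\phi\in\{-\lambda,1-\lambda\}$ a.e., and by $+\infty$ otherwise. Since $T\mapsto\inf\F_\omega(\cdot;(0,T))$ is superadditive, the limit
\[
\ee(\omega):=\lim_{T\to\infty}T^{-1}\inf\F_\omega(\cdot;(0,T))
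\]
exists and equals the supremum over $T$. We will see that $0<\ee(\omega)<\infty$.

\begin{thm}[Sharp asymptotics]\label{thm:2}
Assume (H1) and (H3). Let $\Omega$ be convex and $\omega_t:=\{x':(t,x')\in\Omega\}$. Then, with $\ee(\emptyset):=0$,
\[
\lim_{\eps\to0}\eps^{-\beta}\min E_\eps=\int_\R\ee(\omega_t)\,dt .
\]
Along minimizers, the ratio of surface to elastic energy tends to $2L$. If $d=2$, the limit equals
\[
c_{L,\lambda}\,|M|^{\beta}\,|\mathbb H(1)|^{2-2\beta}\int_\R|\omega_t|^{\frac1{2L+1}}dt,
\]
where $c_{L,\lambda}>0$ depends only on $L$ and $\lambda$.
\end{thm}

To our knowledge, for $L\ge2$ these are the first results on the local structure of minimizers and on the prefactor, even for planar linearized elasticity. We also point out what is not proved. Theorem \ref{thm:1} concerns averages over patches of radius at least $\rho^{1/(2d-1)}$, whereas the bounds of \cite{C00,RR25} for reduced first order models reach single twins. Competing lamination directions of equal order, as for $M=e_1\odot e_2$, are not covered.

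The main difficulty is the lack of local competitors. For $L\ge2$ one cannot cut and paste microstructures, since $L$ moments have to be matched and since even flat corners of interfaces are too expensive. Moreover, no uniform regularity of the interfaces of a minimizer is known. Proposition \ref{prop:main} resolves this. It turns a prescribed local volume fraction into a two-phase configuration, and it connects this to an \emph{arbitrary} configuration of finite perimeter within a thin zone. As a consequence, convex combinations become admissible competitors up to small errors.

\subsection{Relation to the literature}
The closest works are \cite{RRTT23} and the results on minimizers in \cite{KM94,C00,V09,CDKZ21,RR25}. The latter treat anisotropically reduced functionals with $L=1$ and flat boundaries, and we borrow from them the plan of iterating a decay estimate. The model for Theorem \ref{thm:2} is the result of Otto and Viehmann \cite{OV10} for a ferromagnetic slab. Further scaling laws for two wells are given in \cite{RRT23,P25} and, on general domains, in \cite{CM26}. Several of our tools are classical: inward translations in convex problems \cite{Sa98}, representation formulas with kernels supported in cones \cite{Sm70} (see \cite{GS22} for condition (H1)), the Strang--Fix property of B-splines \cite{SF73}, and translation invariant measures on patterns \cite{AM01}.

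\subsection{Outline of the article}
Section \ref{sec:2} collects the linear estimates, and Section \ref{sec:3} contains the replacement construction. Theorem \ref{thm:1} is proved in Section \ref{sec:4} and Theorem \ref{thm:2} in Section \ref{sec:5}.

\section{Notation and Preliminaries}\label{sec:2}

In Sections \ref{sec:2} and \ref{sec:3} we only use (H1), the first sentence of (H2), and that $s=1$ or $L=1$. These assumptions hold in both theorems.

\subsection{Notation}
We subtract $F_\lambda$ from $u$ and $\chi$. Then $\chi=Mf$, where $f=0$ outside $\Omega$ and $f$ is \emph{pure} in $\Omega$, by which we mean that it takes values in $\{-\lambda,1-\lambda\}$. We set $\sigma:=u-Mf$. Rescaling lengths by $\rho^{-1}$ replaces $\eps$ by $\eps/\rho$ and divides the energy by $\rho^d$. We often use that $2L(1-\beta)=\beta\ge\frac23$.

We write $y:=(x_{s+1},\dots,x_d)$, $\jb\xi:=(1+|\xi|^2)^{1/2}$, $\Delta_hg:=g(\cdot+h)-g$, and $\di^Lv:=\sum_{|\alpha|=L}\p^\alpha v_\alpha$ for $v=(v_\alpha)$. The $L^2$ norm is $\|\cdot\|$. We set $\hat g(\xi):=\int e^{-ix\cdot\xi}g\,dx$ and normalize $d\xi$ so that $\|\hat g\|=\|g\|$. The elastic energy of a volume fraction $g$ will be measured by
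\[
[g]:=\|k\hat g\|,\qquad k(\xi):=\Big(\frac{1+|\xi''|}{1+|\xi_1|+|\xi'|}\Big)^L\sim\frac{\jb{\xi''}^L}{\jb\xi^L}.
\]
A weight $p$ is \emph{temperate} if $p(\xi+\eta)\le C\jb\eta^Np(\xi)$ for some $C,N$. By Young's inequality, multiplication by a function in $C_c^\infty$ is then bounded for the norm $\|p\hat g\|$, with a bound that depends on $p$ only through $C,N$. The weight $k$ is temperate, and
\begin{equation}\label{eq:k}
\|\A(Mg)\|_{H^{-m}}+\|g\|_{H^{-L}}\lesssim[g],\qquad \eps^{1-\beta}k^{1-\frac1L}\le k+\eps^{\frac\beta2}.
\end{equation}
Let $Q$ be a cube and $\varphi\in C_c^\infty(Q)$. Cutting off $v$ and interpolating the intermediate $y$-derivatives, we obtain, with constants depending on $\varphi$ and $Q$,
\begin{equation}\label{eq:pot}
\begin{split}
[\varphi\di^Lv]&\lesssim\|v\|_{L^2(Q)}+\|D_y^Lv\|_{L^2(Q)},\\
\|\jb\xi k\,(\varphi\di^Lv)^\wedge\|&\lesssim\|\nabla v\|_{L^2(Q)}+\|D_y^L\nabla v\|_{L^2(Q)}.
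\end{split}
\end{equation}
For the second line, one views $\di^Lv$ as a sum of derivatives of $\nabla v$ of order $L-1$. Finally, averaging $\|\Delta_hg\|^2\le2|h|\|g\|_\infty|\nabla g|(\R^d)$ over $|h|\le a$ gives
\begin{equation}\label{eq:BV}
\|J_a*g-g\|^2+\int_{|\xi|\ge1/a}|\hat g|^2\lesssim a\|g\|_\infty|\nabla g|(\R^d).
\end{equation}

\subsection{Support preserving projections}
For an open cube $q$, let $\Gamma_q$ be the closed convex hull of $q\cup\{0\}$.

\begin{lem}\label{lem:ker}
For every $N\ge1$ and every cube $q$ there are $\psi\in C_c^\infty(q)$ and $G_\alpha\in L^1$, $|\alpha|=N$, such that $\supp G_\alpha\subset\Gamma_q$, $|\hat G_\alpha|\lesssim\jb\xi^{-N}$ and $\delta_0=\psi+\sum_{|\alpha|=N}\p^\alpha G_\alpha$.
\end{lem}

\begin{proof}
Choose $\psi$ with integral one and vanishing moments of orders $1,\dots,N-1$. All moments of $\di(x\psi)$ of order less than $N$ vanish, so $\di(x\psi)=\sum_{|\alpha|=N}\p^\alpha\psi^\alpha$ with $\psi^\alpha\in C_c^\infty(q)$. Writing $g_a:=a^{-d}g(\cdot/a)$, we have $-a\p_a\psi_a=(\di(x\psi))_a$. Thus $G_\alpha:=\int_0^1a^{N-1}(\psi^\alpha)_a\,da$ has the stated properties.
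\end{proof}

\begin{lem}\label{lem:proj}
For every cube $q$ there is a linear map $\mathcal P_q$ on $L^2(\R^d;\R^n)$ with $\A\mathcal P_qw=0$, $\supp\mathcal P_qw\subset\supp w+\Gamma_q$ and
\[
\|\mathcal P_qw-w\|\lesssim\|\A w\|_{H^{-m}}+\|w\|_{H^{-L-1}}.
\]
\end{lem}

\begin{proof}
Let $\Delta$ be a minor of $\AA$ whose size is the rank of $\AA$. By Cramer's rule, $\AA R\AA=\Delta\AA$, where $R$ is the adjugate of the submatrix, padded by zeros. By (H1) and the Nullstellensatz, the ideal of these minors contains all $\xi^\alpha$ with $|\alpha|=N$ for some $N$. Hence $\AA R_\alpha\AA=\xi^\alpha\AA$ with real polynomial matrices $R_\alpha$, homogeneous of degree $N-m$. With the kernels of Lemma \ref{lem:ker}, the field
\[
\mathcal P_qw:=\sum_\alpha G_\alpha*\big(\p^\alpha w-R_\alpha(D)\A w\big)
\]
is $\A$-free, and $w-\mathcal P_qw=\psi*w+\sum_\alpha G_\alpha*R_\alpha(D)\A w$.
\end{proof}

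The next lemma shows that cutting off an $\A$-free field gains one derivative in $y$.

\begin{lem}\label{lem:comm}
Let $\zeta\in C_c^\infty$ and $g,\varsigma\in L^2$, and suppose that $Mg+\varsigma$ is $\A$-free near $\supp\zeta$. Then $w:=\zeta(Mg+\varsigma)$ satisfies
\[
\|\A w\|_{H^{-m}}+\|w\|_{H^{-L-1}}\le C_\zeta\big(\|\jb{\xi''}^{-1}k\hat g\|+\|\varsigma\|_{H^{-1}}\big).
\]
\end{lem}

\begin{proof}
By Leibniz' rule, $\A w=\sum_{\alpha\ne0}\frac1{\alpha!}\p^\alpha\zeta\,(\p^\alpha\AA)(D)(Mg+\varsigma)$. Every monomial in $\AA(\xi)M$ contains at least $L$ factors from $\xi''$. Thus $|\p^\alpha\AA(\xi)M|\lesssim\jb{\xi''}^{L-1}\jb\xi^{m-L}$ and $|\p^\alpha\AA(\xi)|\lesssim\jb\xi^{m-1}$ for $\alpha\ne0$. It remains to note that $\jb\xi^{-L-1}\lesssim\jb{\xi''}^{-1}k$.
\end{proof}

\section{The Replacement Construction}\label{sec:3}

In the following result the volume fraction $\theta$ is described by two potentials. In the applications, $v$ is rough but small, while $\tilde v$ is large but smooth on the scale of the new twins.

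\begin{prop}[Two-phase replacement]\label{prop:main}
There are $\kappa_0,C>0$, depending only on $\A$ and $M$, with the following property. Let $\Omega_1,\Omega_2$ be open, let $U:=\Omega_1\cap\Omega_2$ be bounded, and set $t_i:=\min\{1,\dist(\cdot,\R^d\setminus\Omega_i)\}$. Let $\eps,\delta\in(0,1]$, $\kappa\in(0,\kappa_0]$ and $\ell_*:=\kappa\eps^{1-\beta}$. Suppose that $\theta:U\to[-\lambda,1-\lambda]$ is pure on $U_\delta:=U\cap\{t_2<\delta\}$ and that
\[
\theta=\theta_0+\di^L(v+\tilde v)\quad\text{in }U.
\]
Then there are a pure $f\in BV(U)$ with $\{f>0\}\Subset U$ and an $\A$-free $z\in L^2(\R^d;\R^n)$ vanishing outside $U$ such that
\begin{equation}\label{eq:main}
\begin{split}
&\int_U|z-M(f-\theta)|^2+\eps|\nabla f|(U)\le C\eps|\nabla\theta|(U_\delta)+C_{\kappa,\delta}\,\eps^\beta\int_U(t_1t_2)^{-\beta}\\
&\qquad\qquad+C\int_U\Big(\theta_0^2+e(v)+\ell_*^2\,e(\nabla\tilde v)+\ell_*^2\,t_2^{-\beta}\big(|\nabla v|^2+|\nabla\tilde v|^2\big)\Big),
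\end{split}
\end{equation}
provided that the right hand side is finite. Here $e(v):=|D_y^Lv|^2+t_1^{-2L}|v|^2$.
\end{prop}

Taking $\theta=0$ and $\Omega_2=\R^d$ gives a global upper bound.

\begin{cor}\label{cor}
Let $U$ be bounded and open with $\int_Ud_U^{-\beta}<\infty$, and let $\eps\le1$. There is an admissible pair on $U$ with $\{f>0\}\Subset U$ and energy at most $C\eps^\beta\int_U(1+d_U^{-\beta})$. In particular, $\min E_\eps\lesssim\eps^\beta$ on Lipschitz domains.
\end{cor}

\subsection{Cell construction}

\begin{lem}\label{lem:cell}
There are smooth functions $0\le\pi_1\le\dots\le\pi_{2N}\le1$ on $[0,1]$ such that the sets $\Sigma(c):=\bigcup_i(\pi_{2i-1}(c),\pi_{2i}(c))$ satisfy $\int_{\Sigma(c)}t^jdt=c\int_0^1t^jdt$ for $0\le j<L$ and $c\in[0,1]$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_L\in(0,1)$ and $w_1,\dots,w_L>0$ be the nodes and weights of Gauss quadrature. The map $(a_i)\mapsto(\sum_i\int_{g_i}^{g_i+a_i}t^jdt)_{j<L}$ has a Vandermonde differential at $0$. The inverse function theorem gives smooth solutions $a_i(c)=cw_i+O(c^2)$, and hence a family as required for $c$ in some interval $[0,c_0]$.

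The moment conditions are invariant under affine maps. We insert a copy of this family into each interval of its complement and iterate. After $i$ steps the density is $1-(1-c)^i$. Reparametrizing, we obtain a family on $[0,\frac34]$, and by passing to complements one on $[\frac14,1]$. Finally, let $b:[0,1]\to[0,1]$ be smooth with $b=1$ on $[0,\frac13]$ and $b=0$ on $[\frac23,1]$. We use a copy of the first family on $(0,b(c))$ and a copy of the second one on $(b(c),1)$.
\end{proof}

For an interval $I$ and $c\in[-\lambda,1-\lambda]$, the \emph{pattern of mean $c$ on $I$} is the affine copy of $1_{\Sigma(c+\lambda)}-\lambda$ on $I$. It is pure and has the same moments of order less than $L$ as the constant $c$. If $c$ is a pure value, the pattern is constant.

\subsection{Proof of Proposition \ref{prop:main}}

\textbf{Step 1: The local period.}
We extend $\theta$ by zero and set $t:=\min\{t_1,t_2\}$. Let $\tilde t_i\sim t_i$ be regularized distances, so that $|\p^\alpha\tilde t_i|\lesssim t_i^{1-|\alpha|}$. With $g(a):=a(a+\eps)^{\beta-1}$ we define on $U$
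\[
\ell:=\ell_*\,g(\tilde t_1)\,g(\tilde t_2)\,\tilde t_2^{\,L-1},\qquad\nu:=-\log_2\ell .
\]
Then $|\p^\alpha\nu|\lesssim t^{-|\alpha|}$ for $\alpha\ne0$. Since $g(a)\le\min\{a^\beta,\eps^{\beta-1}a\}$ and $\beta\ge\frac23$,
\begin{equation}\label{eq:ell}
\ell\lesssim\min\{\kappa t,\ell_*\},\qquad(\ell/t)^{2L}\lesssim\eps^\beta t^{-\beta},\qquad t_2^{-2L}\ell^2\lesssim\ell_*^2t_2^{-\beta}.
\end{equation}
We cover $U$ by Whitney cubes $Q$ whose side is a small multiple of $t$. We arrange that the dilates $8Q\subset U$ have bounded overlap and that $\nu$ oscillates by less than $\frac1{12}$ on each of them. Let $\varphi_Q\in C_c^\infty(Q)$ be a standard partition of unity. If $\kappa_0$ is small, $\ell$ is much smaller than the side of $Q$.

\medskip
\textbf{Step 2: Definition of $f$.}
For $j\in\Z$ let $K_j^1$ be the convolution of $L+1$ copies of the uniform probability density on $(-2^{-j},2^{-j})$. Let $K_j'$ be a standard mollifier on $\R^{d-1}$ at scale $2^{-j}$, and $K_j:=K_j^1\otimes K_j'$. For a dyadic interval $I$ of length $2^{-j}$, with left endpoint $x_I$ and halves $I^\pm$, we set
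\[
p_I(x'):=\int K_j^1(x_I-x_1)\,\theta(x_1,x')\,dx_1 .
\]
If $s=1$, so that $x'=y$, we discard small inclusions as follows. Suppose that there is a pure value $c_*$ such that $p_I(y+\eta)=\dots=p_I(y+L\eta)=c_*$ for more than half of the points $\eta$ of the ball $\{|\eta|<2^{-j}\}$. Then we set $\tilde p_I(y):=c_*$. In all other cases, and always if $s>1$, we set $\tilde p_I:=p_I$. Thus
\begin{equation}\label{eq:trim}
|\tilde p_I-p_I|^2\le2\fint_{|\eta|<2^{-j}}|\Delta_\eta^Lp_I|^2d\eta .
\end{equation}
We define $c_I:=K_j'*\tilde p_I$, which takes values in $[-\lambda,1-\lambda]$.

Let $\vartheta:\R\to[0,1]$ be smooth with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. We set $a:=\vartheta(4\nu-4j)$ and $b:=\vartheta(4\nu-4j-1)$, and write $a_I,b_I$ for their values at $(x_I,x')$. For fixed $x'$ we split $I$ at the point $x_I+\frac12a_I|I|$. We let $f_j(\cdot,x')$ be the pattern of mean $(1-b_I)c_I+b_Ic_{I^-}$ on the left part, and that of mean $(1-b_I)c_I+b_Ic_{I^+}$ on the right part. In words, as $\nu$ increases, a new wall first slides to the middle of $I$, and then the two means are adjusted. Since $b_I>0$ implies $a_I=1$, the function $f_j$ has on $I$ the same moments of order less than $L$ as
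\[
\Theta:=\sum_{I,\pm}\big((1-b_I)c_I+b_Ic_{I^\pm}\big)1_{I^\pm}(x_1).
\]
At points with $j+\frac23<\nu<j+\frac56$ we have $a_I=b_I=1$, while the parameters of level $j+1$ vanish. There $f_j=f_{j+1}$. Hence
\[
f:=f_j\quad\text{on }\{j-\tfrac13<\nu<j+\tfrac56\}
\]
is well defined and pure on $U$. On each cube $8Q$ it agrees with a single $f_j$.

\medskip
\textbf{Step 3: Estimates for the coefficients.}
In Steps 3--5 we fix $Q$ and rescale so that $Q=(-1,1)^d$. Let $h\sim\ell$ be the rescaled length of the intervals of level $j$. Let $\theta_Q$ be the product of $\theta$ with a cut-off in $C_c^\infty(6Q;[0,1])$ which equals one on $5Q$. We claim that
\begin{equation}\label{eq:loc}
[\varphi_Q(f-\theta)]\lesssim[\theta_Q]_h+h^L,\qquad\text{where }[g]_h:=\|\min\{1,h\jb\xi\}\,k\hat g\|.
\end{equation}
Nothing changes on $2Q$ if we replace $\theta$ by $\theta_Q$ and multiply $b$ by the same cut-off. We do so, and work on all of $\R^d$.

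We use the sampling inequality $\sum_Ih\|g(x_I,\cdot)\|^2\lesssim\|\jb{h\xi_1}\hat g\|^2$, the bound $|\hat K_j^1|\lesssim\jb{h\xi_1}^{-L-1}$, and \eqref{eq:trim}. For the intervals of level $j$, and for those of level $j+1$, this yields
\begin{equation}\label{eq:coef}
\sum_Ih\big(\|\tilde p_I-p_I\|^2+h^{2L}\|D_y^Lc_I\|^2\big)\lesssim\int\frac{|h\xi''|^{2L}}{\jb{h\xi}^{2L}}|\hat\theta_Q|^2\lesssim[\theta_Q]_h^2 .
\end{equation}
For the first term, which is present only if $\xi'=\xi''$, we used $\min\{1,|h\xi'|\}\jb{h\xi_1}^{-1}\lesssim|h\xi'|\jb{h\xi}^{-1}$. For the second term, we wrote $c_I=K_j'*p_I+K_j'*(\tilde p_I-p_I)$ and used the rapid decay of $\hat K_j'$.

\medskip
\textbf{Step 4: The linear error $\Theta-\theta$.}
Let $\mathcal S^\pm g:=\sum_Ig(x_I,x')1_{I^\pm}(x_1)$ and $\mathcal S:=\mathcal S^++\mathcal S^-$. Let $K:=K_j$, $K^-:=K_{j+1}$ and $K^+:=K_{j+1}(\cdot+\frac h2e_1)$. By \eqref{eq:coef}, up to an error of $L^2$ norm $\lesssim[\theta_Q]_h$,
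\begin{equation}\label{eq:lin}
\Theta-\theta_Q=(K*\theta_Q-\theta_Q)+(\mathcal S-1)(K*\theta_Q)+\sum_\pm\mathcal S^\pm\big(b\,((K^\pm-K)*\theta_Q)\big).
\end{equation}
We set $\xi_1^\#:=\dist(\xi_1,\frac{2\pi}h\Z)$ and $k^\#(\xi):=k(\xi_1^\#,\xi')\ge k(\xi)$. The multiplier $k^\#$ is $\frac{2\pi}h$-periodic in $\xi_1$, so by Poisson's formula it commutes with $\mathcal S^\pm$. From $\|\mathcal S^\pm g\|\lesssim\|g\|+h\|\p_1g\|$ and $\|\mathcal Sg-g\|\le h\|\p_1g\|$ we therefore obtain
\[
[\mathcal S^\pm g]\lesssim\|\jb{h\xi_1}k^\#\hat g\|,\qquad[\mathcal Sg-g]\le\|h\xi_1k^\#\hat g\|.
\]
The weight $\jb{h\xi_1}k^\#$ is temperate uniformly in $h$, so the factor $b$ in \eqref{eq:lin} may be dropped.

The transforms of $K_j^1$ and $K_{j+1}^1$ are the $(L+1)$-th powers of $\frac{\sin(h\xi_1)}{h\xi_1}$ and $\frac{\sin(h\xi_1/2)}{h\xi_1/2}$. Hence $|\hat K|,|\hat K^\pm|\le(\xi_1^\#/|\xi_1|)^{L+1}$. On the other hand, $k^\#\le(|\xi_1|/\xi_1^\#)^Lk$ and $\xi_1^\#/|\xi_1|\lesssim\jb{h\xi_1}^{-1}$. It follows that
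\[
\jb{h\xi_1}k^\#\big(|\hat K|+|\hat K^\pm|\big)\lesssim k .
\]
For $h|\xi|\le1$ we have in addition $k^\#=k$ and $|\hat K-1|+|\hat K^\pm-1|\lesssim h|\xi|$. Applying these bounds to the three terms in \eqref{eq:lin}, we find $[\Theta-\theta_Q]\lesssim[\theta_Q]_h$.

\medskip
\textbf{Step 5: The nonlinear error $f-\Theta$.}
By the moment conditions, $f-\Theta=\p_1^L\Psi$ on $Q$, where on each $I$ the function $\Psi$ is the $L$-fold primitive starting at $x_I$. There it is a sum of boundedly many terms
\[
h^L\,\alpha(\mathbf c)\Big(\frac{x_1-x_I}h-\pi(\mathbf c)\Big)_+^L,\qquad\mathbf c:=(a_I,b_I,c_I,c_{I^-},c_{I^+})(x'),
\]
with fixed smooth functions $\alpha,\pi$. Since $(\cdot)_+^L\in W^{L,\infty}_{loc}$, the chain rule gives
\[
|\Psi|+|D_y^L\Psi|\lesssim h^L\Big(1+\sum_{i=1}^L|D_y^i\mathbf c|^{L/i}\Big).
\]
As $\mathbf c$ is bounded, the Gagliardo--Nirenberg inequality in $y$ yields $\int|D_y^i\mathbf c|^{2L/i}\lesssim1+\int|D_y^L\mathbf c|^2$, with integrals over $(-1,1)^{d-1}$. The derivatives of $a_I,b_I$ are bounded. Summing over $I$ and using \eqref{eq:coef} and \eqref{eq:pot}, we get $[\varphi_Q(f-\Theta)]\lesssim h^L+[\theta_Q]_h$. This proves \eqref{eq:loc}.

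\medskip
\textbf{Step 6: The elastic energy.}
By \eqref{eq:pot}, the contribution of $\tilde v$ to $[\theta_Q]_h$ is $\lesssim h\|\nabla\tilde v\|+h\|D_y^L\nabla\tilde v\|$. That of $v$ is
\[
\lesssim\|D_y^Lv\|+\min\{\|v\|,h\|\nabla v\|\},
\]
with all norms taken over $8Q$. To obtain the second entry of the minimum, we apply the first line of \eqref{eq:pot} to $v-J_h*v$ and the second line to $J_h*v$.

Let $z_Q:=\mathcal P_Q(M\varphi_Q(f-\theta))$, which is supported in $\overline{2Q}$. By Lemma \ref{lem:proj} and \eqref{eq:k}, we have $\|z_Q-M\varphi_Q(f-\theta)\|\lesssim[\varphi_Q(f-\theta)]$. Undoing the scaling, we arrive at
\begin{align*}
\|z_Q-M\varphi_Q(f-\theta)\|^2&\lesssim\int_{8Q}\Big(\theta_0^2+|D_y^Lv|^2+\ell^2|D_y^L\nabla\tilde v|^2+\frac{\ell^2|\nabla\tilde v|^2+\ell^{2L}}{t^{2L}}\Big)\\
&\quad+\min\Big\{\int_{8Q}\frac{|v|^2}{t^{2L}},\int_{8Q}\frac{\ell^2|\nabla v|^2}{t^{2L}}\Big\}.
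\end{align*}
We use the first entry of the minimum if $t_1\le t_2$ at the centre of $Q$, and the second one otherwise. By \eqref{eq:ell} and the bounded overlap, $z:=\sum_Qz_Q$ converges in $L^2$ and satisfies the elastic part of \eqref{eq:main}.

\medskip
\textbf{Step 7: The surface energy.}
Let now $h=2^{-j}$. Each interval $I$ carries boundedly many interfaces. They are graphs over $x'$ of bounded slope, because $|\nabla\mathbf c|\lesssim h^{-1}$. Thus $|\nabla f|(q)\lesssim h^{d-1}$ for each closed cube $q$ of side $h$ which meets $Q$, and $|\nabla f|(Q)\lesssim\int_Q\ell^{-1}$. Suppose that $Q$ meets $\{t\ge\eps\}$. If $L=1$, or if $8Q\not\subset U_\delta$ and hence $t_2\gtrsim\delta$ on $Q$, it follows that
\[
\eps|\nabla f|(Q)\le C_{\kappa,\delta}\,\eps^\beta\int_Q(t_1t_2)^{-\beta}.
\]

In the remaining case, $s=1$ and $\theta$ is pure on $8Q$. Let $q^*$ be the dilate of $q$ by a large factor depending on $L$, and suppose that $|\nabla\theta|(q^*)\le ch^{d-1}$. By slicing and the relative isoperimetric inequality, there is a pure value $c_*$ such that $\theta(\cdot,y)\equiv c_*$ in $q^*$ for all $y$ outside a set of measure $\lesssim ch^{d-1}$. If $c$ is small, the definition of $\tilde p_I$ gives $\tilde p_I(y)=c_*$ for all $I$ and $y$ which influence $f$ on $2q$. Then $f$ is constant on $2q$. In a grid of side $h$, the number of the other cubes is $\lesssim h^{1-d}|\nabla\theta|(8Q)$. Hence $|\nabla f|(Q)\lesssim|\nabla\theta|(8Q)$.

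Finally, we redefine $f:=-\lambda$ on $U\cap\{t\le\tau\}$, where $\tau\in(\eps,2\eps)$ is chosen by the coarea formula. This adds to both energies at most a multiple of $|U\cap\{t<2\eps\}|\lesssim\eps^\beta\int_Ut^{-\beta}$, and \eqref{eq:main} follows. \qed

\section{Local Scaling Results for Minimizers}\label{sec:4}

We now assume (H1) and (H2). For a minimizer we denote the energy measure on $\Omega$ by $\mu:=|\sigma|^2dx+\eps|M||\nabla f|$. After a rotation of $V^\perp$, the set $\Omega$ agrees near $x_0$ with the epigraph $\Omega^*$, in direction $e_d$, of a globally Lipschitz function. Let $\mathcal K$ be a closed circular cone around $e_d$ with $\overline{\Omega^*}+\mathcal K\subset\overline{\Omega^*}$. We fix $\varphi_0\in C_c^\infty(B_{10};[0,1])$ with $\varphi_0=1$ on $B_9$.

\subsection{Coercivity and decay at the boundary}

\begin{lem}\label{lem:coerc}
There is $R\ge10$, depending only on $\mathcal K$, with the following property. Let $0\in\p\Omega^*$. If $g\in L^2$ vanishes in $B_R\setminus\Omega^*$ and $\A(Mg)=\Lambda$ in $B_R$ for some $\Lambda\in H^{-m}(\R^d)$, then $[\varphi_0g]\lesssim\|\Lambda\|_{H^{-m}}$.
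\end{lem}

\begin{proof}
Choose $H$ such that $B_{10}-He_d$ does not meet $\overline{\Omega^*}$. Choose a cube $q\subset\mathcal K$ such that $B_{10+H}-q$ does not meet $\overline{\Omega^*}$, and then $R$ with $B_{10+H}-\Gamma_q\subset B_R$. By (H2), for $|\gamma|=L$ and $|\alpha|=N$ large we have $\p^\alpha\p_y^\gamma g=C_{\alpha\gamma}(D)\Lambda$ in $B_R$, with operators of order $N+L-m$. We apply Lemma \ref{lem:ker}. On $B_{10+H}$ we have $\psi*g=0$, so that
\[
\p_y^\gamma g=\sum_\alpha G_\alpha*C_{\alpha\gamma}(D)\Lambda\quad\text{in }B_{10+H}.
\]
The right hand side has $H^{-L}$ norm $\lesssim\|\Lambda\|_{H^{-m}}$. For $|\gamma|=L-i<L$, Taylor's formula gives
\[
\p_y^\gamma g=\int_0^H\frac{a^{i-1}}{(i-1)!}(\p_d^i\p_y^\gamma g)(\cdot-ae_d)\,da\quad\text{in }B_{10}.
\]
The claim follows, since $[\varphi_0g]\sim\sum_{|\gamma|\le L}\|\p_y^\gamma(\varphi_0g)\|_{H^{-L}}$.
\end{proof}

\begin{prop}[Decay]\label{prop:decay}
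There are $C_0,h_0>0$ such that for $h\in(0,h_0]$, $\rho\ge\eps$ and $x\in\p\Omega$ with $\Omega\cap B_{R\rho}(x)=\Omega^*\cap B_{R\rho}(x)$, every minimizer satisfies
\[
\mu\big(B_\rho(x)\cap\{d_\Omega<h\rho\}\big)\le C_0h\,\mu(B_{R\rho}(x))+C_h\,\eps^\beta\rho^{d-\beta}.
\]
\end{prop}

\begin{proof}
We rescale to $x=0$, $\rho=1$ and $\eps\le1$. Set $E:=\mu(B_R)+\eps^\beta$ and $Y:=\Omega\cap B_1\cap\{d_\Omega<h\}$. Since $\A(Mf)=-\A\sigma$, Lemma \ref{lem:coerc} gives $[\varphi_0f]\lesssim E^{1/2}$. Let $\mathcal P:=\mathcal P_q$ for a cube $q\subset\mathcal K\cap B_{1/2}$. This map preserves the property of vanishing outside $\Omega^*$. We build a competitor in three steps. We set $\delta:=h^2$, then choose $\kappa'\le\delta$ small depending on $\delta$, and finally $\kappa$ small depending on $\kappa'$. Implicit constants do not depend on these parameters.

\medskip
\textbf{Step 1: Translation.}
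Let $\tau g:=g(\cdot-Che_d)$, where $C$ is such that $\tau\sigma=0$ on $Y$. Let $\eta\in C_c^\infty(B_2;[0,1])$ equal $\frac12$ on $B_1$. We set
\[
\theta_1:=f+\eta(\tau f-f),\qquad u_1:=u+\mathcal P(\eta(\tau u-u)),\qquad\sigma_1:=u_1-M\theta_1 .
\]
Then $\theta_1$ takes values in $[-\lambda,1-\lambda]$, both $\theta_1$ and $u_1$ vanish outside $\Omega$, and nothing has changed outside $B_3$. We apply Lemma \ref{lem:comm} to $g=(\tau-1)(\varphi_0f)$ and $\varsigma=(\tau-1)(\varphi_0\sigma)$. Transversality means that $|\xi_d|\le|\xi''|$, and thus
\[
\|\sigma_1-\sigma-\eta(\tau\sigma-\sigma)\|\lesssim hE^{1/2}.
\]
Moreover, $|\sigma+\eta(\tau\sigma-\sigma)|^2=|\sigma|^2+\eta(|\tau\sigma|^2-|\sigma|^2)-\eta(1-\eta)|\tau\sigma-\sigma|^2$. Moving the translation in the middle term onto $\eta$, we obtain
\begin{equation}\label{eq:s1}
\|\sigma_1\|^2\le\|\sigma\|^2-\frac14\int_Y|\sigma|^2+ChE .
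\end{equation}
We also have $[\varphi_0\theta_1]+\|\sigma_1\|_{L^2(B_{10})}\lesssim E^{1/2}$.

\medskip
\textbf{Step 2: Smoothing.}
Choose $r\in[5,6]$ with $\mu(B_{r+3\delta}\setminus B_{r-3\delta})\lesssim\delta E$. Let $\zeta\in C_c^\infty(B_{r-\delta};[0,1])$ equal one on $B_{r-2\delta}$. Let $\tilde J\ge0$ be a mollifier at scale $\ell':=\kappa'\eps^{1-\beta}$ which is supported in $\mathcal K\cap B_{\ell'}$. We set
\[
\theta_2:=\theta_1+\zeta(\tilde J*\theta_1-\theta_1),\qquad u_2:=u_1+\mathcal P(\zeta(\tilde J*u_1-u_1)),\qquad\sigma_2:=u_2-M\theta_2 .
\]
Again $\theta_2$ and $u_2$ vanish outside $\Omega$, and $\theta_2$ takes values in $[-\lambda,1-\lambda]$. The multiplier of $\tilde J-\delta_0$ is bounded by $\ell'|\xi|$, and $|\xi|\jb{\xi''}^{-1}k\lesssim k^{1-1/L}$. By Lemma \ref{lem:comm} and \eqref{eq:k}, the field $w=\zeta(\tilde J*u_1-u_1)$ therefore satisfies
\begin{equation}\label{eq:s2a}
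\|\A w\|_{H^{-m}}+\|w\|_{H^{-L-1}}\le C_\delta\kappa'E^{1/2}\le\delta E^{1/2}.
\end{equation}
By Jensen's inequality, $|\sigma_1+\zeta(\tilde J*\sigma_1-\sigma_1)|^2\le(1-\zeta)|\sigma_1|^2+\zeta\,\tilde J*|\sigma_1|^2$. Moving the convolution onto $\zeta$ costs at most $C_\delta\ell'E$. Hence
\begin{equation}\label{eq:s2}
\|\sigma_2\|^2\le\|\sigma_1\|^2+C\delta E,\qquad\|\sigma_2\|^2_{L^2(B_9)}\lesssim E .
\end{equation}

\medskip
\textbf{Step 3: Replacement.}
Let $\zeta'\in C_c^\infty(B_{r+2\delta};[0,1])$ agree with $1-\zeta$ on $B_{r+\delta}$. On $B_{r+\delta}$ we have
\[
\theta_2=\theta'+\theta'',\qquad\theta':=\zeta'(\theta_1-\tilde J*\theta_1),\qquad\theta'':=\tilde J*(\varphi_0\theta_1).
\]
The bound \eqref{eq:s2a} also holds with $\zeta'$ in place of $\zeta$. By Lemma \ref{lem:coerc} and the choice of $r$,
\[
[\theta']\lesssim\|\zeta'(\sigma-\tilde J*\sigma)\|+\delta E^{1/2}\lesssim(\delta E)^{1/2}.
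\]
Further, $[\theta'']+\ell'[\nabla\theta'']\lesssim E^{1/2}$. We apply Lemma \ref{lem:ker} with $N=L$ and the cube from the proof of Lemma \ref{lem:coerc}, and set $v_\alpha:=G_\alpha*\theta'$ and $\tilde v_\alpha:=G_\alpha*\theta''$. Then $\theta_2=\di^L(v+\tilde v)$ on $B_{r+\delta}$, and $v,\tilde v$ vanish outside $\Omega^*$. With $\Omega_1:=\Omega^*$, Hardy's inequality in $x_d$ gives
\[
\int_{\Omega\cap B_7}\big(e(v)+\ell_*^2e(\nabla\tilde v)\big)\lesssim[\theta']^2+\ell_*^2[\nabla\theta'']^2\lesssim\big(\delta+(\kappa/\kappa')^2\big)E\lesssim\delta E .
\]
Since $|\xi||\hat G_\alpha|\lesssim k^{1-1/L}$, \eqref{eq:k} also yields $\ell_*^2(\|\nabla v\|^2+\|\nabla\tilde v\|^2)\lesssim\kappa^2E$.

We now take $\Omega_2:=B_{r'}$ with $r'\in[r,r+\delta]$. At each point, the average of $t_2^{-\beta}1_{\Omega_2}$ over $r'$ is at most $C_\delta$. For a suitable $r'$, this weight in \eqref{eq:main} thus costs only a factor $C_\delta$. On $U_\delta$ we have $\theta_2=f$, and $\eps|\nabla f|(U_\delta)\lesssim\delta E$. Proposition \ref{prop:main} provides a pure $\tilde f$ and an $\A$-free $z$ on $U=\Omega\cap B_{r'}$ with
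\begin{equation}\label{eq:s3}
\int_U|z-M(\tilde f-\theta_2)|^2+\eps|\nabla\tilde f|(U)\le C\delta E+C_h\eps^\beta .
\end{equation}

\medskip
\textbf{Step 4: Comparison.}
Let $u_3:=u_2+z$, and let $f_3:=\tilde f$ in $U$ and $f_3:=f$ elsewhere. This pair is admissible, and $u_3-Mf_3=\sigma_2+(z-M(\tilde f-\theta_2))1_U$. We estimate the cross term by Young's inequality with weight $h$. The jump on $\p B_{r'}$ costs at most $C\eps\le C\eps^\beta$. By minimality, \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3},
\[
0\le-\frac14\int_Y|\sigma|^2-\eps|M||\nabla f|(U)+C\Big(h+\frac\delta h\Big)E+C_h\eps^\beta .
\]
As $\delta=h^2$ and $Y\subset U$, this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\textbf{Step 1: Upper bounds.}
Let $\Omega=\Omega^*$ in $B_{5r_1}(x_0)$. For $x\in\p\Omega\cap B_{r_1}(x_0)$ and $r\le r_1$ we set
\[
\Phi(\rho):=\mu\big(B_{2r+2\rho}(x)\cap\{d_\Omega<\rho\}\big).
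\]
Let $\eps\le\rho\le r/R$. We cover the part of $\Omega$ which enters $\Phi(h\rho)$ by $\lesssim(r/\rho)^{d-1}$ balls of radius $\rho$ with $\frac\rho2$-separated centres on $\p\Omega$. Their $R$-fold dilates have bounded overlap and lie in the set which defines $\Phi(R\rho)$. By Proposition \ref{prop:decay},
\[
\Phi(h\rho)\le C_1h\,\Phi(R\rho)+C_h\eps^\beta\rho^{1-\beta}r^{d-1}.
\]
Since $1-\beta<\frac32-\beta<1$, we can fix $h$ with $C_1h\le(h/R)^{3/2-\beta}$ and iterate. This gives
\begin{equation}\label{eq:it}
\Phi(\rho)\lesssim(\rho/r)^{\frac32-\beta}\mu(B_{4r}(x))+\eps^\beta\rho^{1-\beta}r^{d-1}\qquad\text{for }\eps\le\rho\le r.
\end{equation}
We first use \eqref{eq:it} at $x_0$ with the radius $r_1$, together with Corollary \ref{cor}. For $r_0$ small and $x,r$ as in the theorem, this shows that $\mu(B_{4r}(x))\lesssim\eps^\beta r^{1-\beta}$. We insert this into \eqref{eq:it}. For $\eps\le\rho\le r^{2d-1}$ we obtain
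\begin{equation}\label{eq:up}
\Phi(R\rho)\lesssim\eps^\beta\rho^{1-\beta}\big((\rho/r)^{1/2}+r^{d-1}\big)\lesssim\eps^\beta\rho^{1-\beta}r^{d-1}.
\end{equation}
This contains the upper bounds in (i).

\medskip
\textbf{Step 2: Length scales.}
Cover $\Omega_\rho$ by $N\sim(r/\rho)^{d-1}$ balls $B_{2\rho}(x_i)$ with $\rho$-separated centres on $\p\Omega$. Let $g_i:=\varphi_0\,f(x_i+\rho\,\cdot)$ and $l:=\ell_\rho/\rho=(\eps/\rho)^{1-\beta}$. By Lemma \ref{lem:coerc} and \eqref{eq:up},
\begin{equation}\label{eq:gi}
\frac1N\sum_i[g_i]^2\lesssim\frac1{\rho r^{d-1}}\int_{\bigcup_iB_{R\rho}(x_i)}|\sigma|^2\lesssim l^{2L},\qquad\frac1N\sum_i|\nabla g_i|(\R^d)\lesssim\frac1l .
\end{equation}
Note that $|S_\rho|\sim N\rho^d$. Now (ii) follows from \eqref{eq:BV} and from the bound $|\hat J(a\xi)|\lesssim a^{-L}k(\xi)$, which holds for $a\le1$. For $K\ge1$, splitting at $|\xi|=1/a$ with $a=lK^{-\beta}$ gives
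\[
\frac1N\sum_i\int_{|\xi''|\ge K}|\hat g_i|^2\lesssim\frac al+\Big(\frac l{aK}\Big)^{2L}=2K^{-\beta}.
\]
Summing over dyadic $K$ yields $\frac1N\sum_i\|\Delta_hg_i\|^2\lesssim|h|^\beta$ for $h\in V^\perp$ with $|h|\le1$. This is (iii).

\medskip
\textbf{Step 3: Lower bounds.}
Let $S':=\Omega\cap B_{r/2}(x)\cap\{\frac58\rho<d_\Omega<\frac78\rho\}$, so that $|S'|\sim|S_\rho|$. Take $a=K\ell_\rho$ with a large constant $K$. If $\rho/\eps$ is large, then $a\le\rho/8$. As $|f|\ge\min\{\lambda,1-\lambda\}$ in $\Omega$, the second bound in (ii) gives
\[
|S'|\lesssim\int_{S'}|J_a*f-f|\le a\,|\nabla f|(S_\rho).
\]
This is the lower bound for the surface energy.

For the elastic energy we apply Step 2 with $r/2$ and $c\rho$ in place of $r$ and $\rho$. For small $c$, the integral in \eqref{eq:gi} only sees $\Omega_\rho$. If $a$ is a small multiple of $l$, then \eqref{eq:BV} and the second bound in \eqref{eq:gi} give
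\[
1\lesssim\frac1N\sum_i\|J_a*g_i\|^2\lesssim\frac{l^{-2L}}N\sum_i[g_i]^2\lesssim\frac{(\rho/\eps)^\beta}{\rho r^{d-1}}\int_{\Omega_\rho}|\sigma|^2 .
\]
This completes the proof. \qed

\section{Sharp Asymptotics}\label{sec:5}

We assume (H1) and (H3). In this section $y=x'$ and $\ell:=\eps^{1-\beta}$, so that $\ell^{2L}=\eps^\beta$.

\subsection{The lower bound}

\begin{lem}\label{lem:comp}
Let $I$ be bounded. The functional $\F_\omega(\cdot;I)$ has compact sublevel sets in $L^2(I\times\omega)$. Further, let $O_i\subset I\times\R^{d-1}$ be convex open sets which converge to $I\times\omega$ in the Hausdorff distance. Let $F_i$ be pure on $O_i$ and zero elsewhere, and let $\phi_i\in L^2(I\times\R^{d-1})$ satisfy $\|\p_1^L\phi_i-F_i\|\to0$. Then
\[
\liminf_{i\to\infty}\big(\|\mathcal H\phi_i\|^2+|M||\p_1F_i|(O_i)\big)\ge\inf\F_\omega(\cdot;I).
\]
\end{lem}

\begin{proof}
We may assume that the left hand side is a finite limit. For each $y$ we subtract from $\phi_i(\cdot,y)$ its $L^2(I)$ projection onto the polynomials of degree less than $L$. This does not increase $\|\mathcal H\phi_i\|\sim\|D_y^L\phi_i\|$. Now $\phi_i$, $\p_1^L\phi_i$ and $D_y^L\phi_i$ are bounded in $L^2$, so a subsequence converges in $L^2_{loc}$ to some $\phi$. Outside $I\times\omega$ we have $\p_1^L\phi=0$, and hence $\phi=0$ by the normalization. Thus $\phi\in L^2(I;H_0^L(\omega))$.

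Let $J^1_a$ be a mollifier in $x_1$. Locally in $I\times\omega$, the functions $J_a^1*F_i=(\p_1^LJ_a^1)*\phi_i+o(1)$ converge strongly, and they differ from $F_i$ by $O(a)$ in $L^1$. Hence $F_i\to\p_1^L\phi$ in $L^1_{loc}$, and the limit is pure. The inequality follows by lower semicontinuity. The first assertion is proved in the same way, with Poincar\'e's inequality in $y$ in place of the normalization.
\end{proof}

In particular, $t\mapsto\ee(\omega_t)$ is lower semicontinuous. Also $\ee(\omega)>0$, since $\F_\omega(\phi;I)=0$ would force $\phi=0$. The next result, applied to a cylinder, and Corollary \ref{cor} show that $\ee(\omega)<\infty$.

\begin{prop}\label{prop:low}
For convex $\Omega$ we have $\liminf_{\eps\to0}\eps^{-\beta}\min E_\eps\ge\int\ee(\omega_t)\,dt$.
\end{prop}

\begin{proof}
Consider minimizers along a sequence which attains the lower limit. Their energy is $O(\eps^\beta)$. Since $\hat u(\xi)\in\ker\AA(\xi)$, we have $\|\sigma\|^2\ge\int|\Pi(\xi)M|^2|\hat f|^2$. For small $\delta>0$ let
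\[
\mathcal C:=\{|\xi'|\le\delta|\xi_1|,\ |\xi_1|\ge1\},\qquad\hat v:=(i\xi_1)^{-L}1_{\mathcal C}\hat f .
\]
By \eqref{eq:H}, $\|\mathcal Hv\|^2\le(1+C\delta)\|\sigma\|^2$.

We claim that $\|\p_1^Lv-f\|^2=\int_{\R^d\setminus\mathcal C}|\hat f|^2\to0$. Let $W':=W\cup\R e_1$, a finite union of proper subspaces. By \cite[Proposition 3.1 (i)]{RRTT23}, for each $\delta'>0$ there is $\alpha>0$ such that $\int_{\dist(\xi,W')\le\alpha}|\hat g|^2\le\delta'\|g\|^2$ for all $g\in L^2(\Omega)$. By \eqref{eq:BV}, the frequencies $|\xi|\ge(\delta'\ell)^{-1}$ also contribute $O(\delta')$. On the rest of $\R^d\setminus\mathcal C$, (H3) gives $|\Pi(\xi)M|\ge c_{\delta,\delta'}\ell^{L-1}$, so this region contributes at most $C_{\delta,\delta'}\ell^2$. The claim follows.

Fix $T>0$. For $X\in(0,T)$ let $\phi^t(X,y):=\ell^{-L}v(t+\ell X,y)$ and $F^t(X,y):=f(t+\ell X,y)$, and let $O^t$ be the corresponding rescaled part of $\Omega$. By Fubini's theorem,
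\[
\int_\R\big(\|\mathcal H\phi^t\|^2+|M||\p_1F^t|(O^t)\big)dt\le(1+C\delta)\,T\eps^{-\beta}\min E_\eps .
\]
Along a subsequence, $\|\p_1^L\phi^t-F^t\|\to0$ for a.e.\ $t$. We apply Lemma \ref{lem:comp} and Fatou's lemma, and then let $\delta\to0$ and $T\to\infty$.
\end{proof}

\subsection{Upper bound constructions}

\begin{prop}\label{prop:cyl}
On a convex cylinder $Z=(0,l)\times\omega$ we have $\limsup_{\eps\to0}\eps^{-\beta}\min E_\eps\le l\,\ee(\omega)$.
\end{prop}

\begin{proof}
\textbf{Step 1: A stationary pattern.}
Extend a minimizer of $\F_\omega(\cdot;(0,T))$ by zero, and move the origin to a uniformly distributed point of $(\sqrt T,T-\sqrt T)$. On a fixed bounded interval $I$ the expected energy is at most $|I|\ee(\omega)+o(1)$ as $T\to\infty$. By Lemma \ref{lem:comp}, the laws are tight in $L^2_{loc}(\R;L^2(\omega))$. A limit point is the law of a random field $\phi$, stationary in $x_1$, with $\E\F_\omega(\phi;I)\le|I|\ee(\omega)$.

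By the mean ergodic theorem, $\frac1T\int_0^T\phi\,dx_1$ converges in mean square in $H_0^L(\omega)$. Subtracting the limit is an orthogonal projection which does not affect $F:=\p_1^L\phi$. We may therefore assume that the limit is zero. We denote the expected elastic and surface energies per unit length by $\ee_1$ and $\ee_2$, so that $\ee_1+\ee_2\le\ee(\omega)$. All fields are extended by zero for $y\notin\omega$.

Let $\|g\|_*^2:=\E\int_{(0,1)\times\R^{d-1}}|g|^2$. The kernel $a^L\p_1^LJ_a^1$ has mean zero and bounded mass, so its convolution with $D_y^L\phi$ tends to zero in $\|\cdot\|_*$ as $a\to0$. For $h\perp e_1$ it follows that
\[
\|\Delta_h^LF\|_*^2\lesssim\|F-J_a^1*F\|_*^2+\|\Delta_h^L\,\p_1^LJ_a^1*\phi\|_*^2\lesssim a+o(1)\,(|h|/a)^{2L}.
\]
Taking for $a$ an arbitrarily small multiple of $|h|^\beta$, we find $\|\Delta_h^LF\|_*^2=o(|h|^\beta)$. By averaging over $h$, the frequencies $|\xi'|\ge K$ contribute $o(K^{-\beta})$ to $\|F\|_*^2$. Consequently,
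\begin{equation}\label{eq:bes}
\|\Delta_hF\|_*^2=o(|h|^\beta)\quad\text{as }h\to0,\ h\perp e_1 .
\end{equation}

\medskip
\textbf{Step 2: A configuration of finite perimeter.}
Fix a small $\rho>0$. In what follows, $o(\cdot)$ refers to $\eps\to0$ at fixed $\rho$, and implicit constants do not depend on $\rho$. We shorten the period near the two ends of the cylinder. Let $\psi$ be smooth with $\psi(0)=0$ and $1\le\psi'\le\rho^{-\beta}$, such that $\psi'=1$ on $(6\rho,l-6\rho)$ and $\psi'=\rho^{-\beta}$ outside $(5\rho,l-5\rho)$. We set $(\phi_\eps,F_\eps)(x):=(\phi,F)(\psi(x_1)/\ell,y)$ for $x_1\in(0,l)$.

Let $G$ be the mollification of $1_{\{F_\eps>0\}}$ in $y$ at scale $\eps$. By \eqref{eq:bes},
\[
\E\|G-1_{\{F_\eps>0\}}\|_{L^1}+\eps\,\E\|\nabla_yG\|_{L^1}=o(\eps^\beta).
\]
On $Z$ let $\tilde F:=1_{\{G>\tau\}}-\lambda$, with an independent $\tau$ which is uniform in $(0,1)$. By the coarea formula, for every interval $I\subset(0,l)$,
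\begin{equation}\label{eq:tF}
\E\|\tilde F-F_\eps\|^2=o(\eps^\beta),\qquad\eps|M|\,\E|\nabla\tilde F|(I\times\omega)\le\eps^\beta\big(\ee_2|\psi(I)|+o(1)\big).
\end{equation}

\medskip
\textbf{Step 3: An $\A$-free field.}
Let $\zeta\in C_c^\infty((2\rho,l-2\rho);[0,1])$ equal one on $[3\rho,l-3\rho]$, and set $\theta:=\zeta(x_1)\tilde F$. As $F_\eps=\ell^L(\frac1{\psi'}\p_1)^L\phi_\eps$, we have
\[
\zeta F_\eps=\ell^L\sum_{j=0}^L\p_1^j(c_j\phi_\eps),\qquad c_L=\zeta\,(\psi')^{-L},
\]
with smooth $c_j(x_1)$ which are supported in $\supp\zeta$ and do not depend on $\eps$. By Step 1, the primitive of $\psi'\phi_\eps$ tends to zero in mean square in $L^2(0,l;H_0^L(\omega))$. Integrating by parts, the same holds for the primitives of all $c_j\phi_\eps$.

We take the $L$-fold primitive of $\zeta F_\eps$ starting at $x_1=0$. On $(l-2\rho,l)$ it is a polynomial in $x_1$ of degree less than $L$ and of size $o(\ell^L)$, and we cut it off there. This gives a function $v$, supported in $[\rho,l-\rho]\times\overline\omega$, with
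\begin{equation}\label{eq:v}
v=\ell^L\big(c_L\phi_\eps+o(1)\big),\qquad\theta=\theta_0+\p_1^Lv,\qquad\E\|\theta_0\|^2=o(\eps^\beta),
\end{equation}
where $o(1)$ is meant in the above mean square norm. Moreover,
\begin{equation}\label{eq:v2}
\E\big\|\jb{\xi'}^{L+1}\jb\xi^{-1}\hat v\big\|^2=o(\eps^\beta).
\end{equation}
Indeed, consider $c_L\phi_\eps$. The contribution of $|\xi'|\ge K$ is small for large $K$, uniformly in $\eps$, because $\|D_y^L\phi\|_*<\infty$. The contribution of $|\xi'|\le K$ tends to zero because the primitive does.

By \eqref{eq:H} and $\AA(\xi)(M-\Pi(\xi)M)=0$, the homogeneous polynomial $\AA(\xi)(\xi_1^LM-\mathbb H(\xi'))$ is $O(|\xi'|^{L+1}|\xi|^{m-1})$. Since $Z$ is convex, there are a finite smooth partition of unity $\varphi_i$ near $\overline Z$ and cubes $q_i$ with $(\supp\varphi_i\cap\overline Z)+\Gamma_{q_i}\subset\overline Z$. The field
\[
u_0:=\sum_i\mathcal P_{q_i}\big((M\p_1^L-\mathcal H)(\varphi_iv)\big)
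\]
is $\A$-free and vanishes outside $Z$. By Lemma \ref{lem:proj} and \eqref{eq:v2}, whose weight is temperate, we have $\E\|u_0-M\p_1^Lv+\mathcal Hv\|^2=o(\eps^\beta)$. As $c_L\le1$, \eqref{eq:v} gives
\begin{equation}\label{eq:u0}
\E\|u_0-M\theta\|^2\le\eps^\beta\big(l\,\ee_1+o(1)\big).
\end{equation}

\medskip
\textbf{Step 4: The ends of the cylinder.}
It remains to make $\theta$ pure near the ends. We apply Proposition \ref{prop:main} at length scale $\rho$, with $\delta=1$, $\kappa=\kappa_0$, $\tilde v=0$, $\Omega_1=Z$ and $\Omega_2=\{x_1\notin[r,l-r]\}$. Here $r$ is independent and uniform in $(4\rho,5\rho)$. In the original variables, with the distances $t_i$ truncated at $\rho$ and $\ell_\rho=\ell\rho^\beta$, the error is at most a multiple of
\[
\eps|\nabla\tilde F|(U)+\int_U\Big(\theta_0^2+|D_y^Lv|^2+\frac{v^2}{t_1^{2L}}+\frac{\ell_\rho^2|\nabla v|^2}{\rho^{2L}}\Big(\frac\rho{t_2}\Big)^\beta+\Big(\frac\eps\rho\Big)^\beta\Big(\frac{\rho^2}{t_1t_2}\Big)^\beta\Big).
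\]
We claim that its expectation is $\lesssim\eps^\beta\rho^{1-\beta}+o(\eps^\beta)$. For the surface term and for $\theta_0$ this follows from \eqref{eq:tF} and \eqref{eq:v}, and for the last term by direct integration.

Let $U'$ be the part of $Z$ within $5\rho$ of the ends. There $c_L\le\rho^{\beta L}$, so \eqref{eq:v} gives, for small $\eps$,
\[
\E\int_{U'}\big(v^2+|D_y^Lv|^2+\ell_\rho^{2L}|\p_1^Lv|^2\big)\lesssim\rho\,\ell_\rho^{2L}.
\]
By interpolation, the same bound holds for $\ell_\rho^2|\nabla v|^2$. The weight $(\rho/t_2)^\beta1_U$ has bounded average over $r$. On $\supp v$ we have $t_1=\min\{\rho,d_\omega(y)\}$, and we use Hardy's inequality on $\omega$. Since $\rho(\ell_\rho/\rho)^{2L}=\eps^\beta\rho^{1-\beta}$, the claim follows.

We use $u_0+z$ as a competitor, with the new phase field on $U$ and with $\tilde F$ on $Z\setminus U$. The two seams cost $O(\eps)$. By \eqref{eq:tF} and \eqref{eq:u0}, for each $\delta'\in(0,1)$ there is a realization with energy at most
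\[
\eps^\beta\big((1+\delta')\,l\,\ee(\omega)+C_{\delta'}\rho^{1-\beta}+o(1)\big).
\]
We let first $\eps$, then $\rho$, and finally $\delta'$ tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
The substitution $\phi\mapsto a^L\phi(x_1/a,y/R)$ multiplies the elastic and surface energies per unit length by $a^{2L}R^{d-1-2L}$ and $a^{-1}R^{d-1}$, respectively. With $a=R^\beta$ we get
\begin{equation}\label{eq:scal}
\ee(R\omega)=R^{d-1-\beta}\ee(\omega).
\end{equation}
For $d=2$, the choice $a^{2L+1}=|M|R^{2L}|\mathbb H(1)|^{-2}$ gives $\ee((0,R))=c_{L,\lambda}|M|^\beta|\mathbb H(1)|^{2-2\beta}R^{1-\beta}$.

In view of Proposition \ref{prop:low}, it remains to prove the upper bound. Fix a compact interval $[t_-,t_+]\subset\{t:\omega_t\ne\emptyset\}$ and divide it into intervals $I_i$ of a small length $h$. Choose $\tau_i\in I_i$ with $h\,\ee(\omega_{\tau_i})\le\int_{I_i}\ee(\omega_t)\,dt$. By convexity, the slices over $[t_-,t_+]$ contain balls of a fixed radius and are Lipschitz continuous in $t$ for the Hausdorff distance. Hence there are homothetic copies $\omega^i$ of $\omega_{\tau_i}$, of ratio $1-Ch$, with $Z_i:=I_i\times\omega^i\subset\Omega$. By Proposition \ref{prop:cyl} and \eqref{eq:scal}, these cylinders can be filled with total energy at most $\eps^\beta(\int\ee(\omega_t)\,dt+o(1))$.

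We fill the rest by Corollary \ref{cor}. Each set $U_i:=(\Omega\cap\{x_1\in I_i\})\setminus\overline{Z_i}$ is a difference of two convex sets and is covered by $O(h^{2-d})$ balls of radius $h$. Thus $\int_{U_i}d_{U_i}^{-\beta}=O(h^{2-\beta})$, and these sets cost $O(\eps^\beta h^{1-\beta})$ in total. The two caps $\Omega\cap\{x_1\notin[t_-,t_+]\}$ cost $\eps^\beta$ times a quantity which vanishes as the caps shrink. The seams between the pieces cost $O(\eps)$ for fixed $h$. We let $\eps\to0$, then $h\to0$, and then shrink the caps. This proves the formula for the limit, which we denote by $\ee_\Omega>0$.

Finally, let $(\ee_{el},\ee_{surf})$ be a limit point of the two parts of $\eps^{-\beta}E_\eps$ along minimizers. Testing $E_{a\eps}$ with the same configurations gives $a^\beta\ee_\Omega\le\ee_{el}+a\,\ee_{surf}$ for all $a>0$, with equality at $a=1$. Differentiating at $a=1$ yields $\ee_{surf}=\beta\ee_\Omega$, and therefore $\ee_{surf}=2L\,\ee_{el}$. \qed

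\end{document}
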